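\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}

\title[Isomonodromy equations in finite characteristic]{Integrability of isomonodromy equations in finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

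\begin{abstract}
Joshi and Roffelsen found that several Painlev\'e equations acquire a rational first integral in characteristic $p$, or when $q$ is a root of unity. They asked about the genus of its level sets and proposed to extend the theory to higher Painlev\'e equations. We solve this problem in arbitrary rank and dimension for the Jimbo-Miwa-Ueno equations (allowing generic ramified poles) and for the difference and $q$-difference Schlesinger systems, with nonresonant local data. Namely, if the phase space of irreducible linear systems has dimension $2g$, we show that the $p$-curvature provides exactly $g$ independent integrals, and that their level sets are compactified Jacobians of curves of arithmetic genus $g$. The $r$-th iterate of every discrete flow, where $r$ is $p$ or the order of $q$, is the translation by an explicit divisor. This determines the length of every orbit over a field with $Q$ elements, and bounds it by $r(\sqrt Q+1)^{2g}$. For the Jimbo-Miwa-Ueno equations we also prove that the integrals are in involution and compute the $p$-th powers of the flows. It follows that in large characteristic a Garnier system has only finitely many irreducible power series solutions, all of them algebraic.
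\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

{\bf Isomonodromy equations} govern those deformations of a linear differential or difference system with rational coefficients which leave its monodromy unchanged. In dimension two they are the continuous and discrete Painlev\'e equations, and in higher dimensions they include the Schlesinger and Garnier systems and the Painlev\'e hierarchies. Each of them is a non-autonomous version of an isospectral flow. The isospectral flow is {\bf algebraically integrable}: it conserves a spectral curve and moves linearly on its Jacobian. Over $\mathbb C$ and for generic parameters, the isomonodromic flow loses this property, and its solutions are new transcendental functions.

Joshi and Roffelsen observed that the picture changes in {\bf finite characteristic}, by which one means characteristic $p>0$ or, for $q$-difference equations, that $q$ has finite order. In \cite{JR1} they found that the orbits of the first $q$-Painlev\'e equation over finite fields lie on algebraic curves, and that their lengths, divided by the order of $q$, obey the Hasse bound, as happens for autonomous integrable maps of the plane (\cite{JRV}). In \cite{JR2} they constructed first integrals of ${\rm dP_{II}}$, ${\rm P_{IV}}$ and ${\rm dP_I}$ in characteristic $p$; see also \cite{JLR}. At the end of \cite{JR2} they ask whether the level sets of such integrals are generally curves of genus one, and propose to treat higher members of the Painlev\'e hierarchies.

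In this paper we solve this problem for linear systems of any rank, with any number of singularities. Namely, we consider the Jimbo-Miwa-Ueno (JMU) equations with their Schlesinger transformations (\cite{JMU,JM}), allowing also generic ramified poles, and the isomonodromy transformations of difference and $q$-difference systems (\cite{Bor,JS,Sa2}). Let $2g$ be the dimension of the phase space, and let $r$ be $p$ or the order of $q$. We show that the spectral curve of the $p$-curvature has arithmetic genus $g$ regardless of $r$, and depends on exactly $g$ free parameters. Our main result (Theorem \ref{main}) says that the level sets of these $g$ integrals are compactified Jacobians, and that the $r$-th iterate of any discrete isomonodromic flow is the translation by a divisor which can be read off from the flow. Hence over a field with $Q$ elements the length of every orbit divides $r$ times an integer in the Weil interval $[(\sqrt Q-1)^{2g},(\sqrt Q+1)^{2g}]$ (Theorem \ref{orbits}).

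For the continuous JMU flows we prove Liouville integrability (Theorems \ref{liouville}, \ref{flows}), and show that the $p$-th powers of the flows are explicit constant vector fields on the Jacobians. In rank two this forces the spectral curve of any irreducible power series solution to be rational, so there are only finitely many such solutions (Corollary \ref{garnier}). The rank two case contains the six Painlev\'e equations, the Garnier systems and their confluences, and therefore the hierarchies obtained from the latter by restriction (\cite{K}).\footnote{We assume throughout that the local data are nonresonant and that the linear system is irreducible. We do not treat difference systems with degenerate leading coefficients, such as the one attached to the first $q$-Painlev\'e equation, or elliptic difference systems.}

Our proofs build on the following earlier work. The characteristic polynomial of the $p$-curvature was studied as an analog of the Hitchin map by Laszlo and Pauly \cite{LP}. For connections without poles its fibers were described by Bezrukavnikov and Braverman \cite{BB} and Groechenig \cite{G}, who combined the spectral correspondence of \cite{BNR} with the Azumaya property of differential operators; for simple poles see \cite{Sh,dCZ}. We use the same method. What we add to it is the local analysis at irregular poles and at singularities of difference systems, and the determination of the isomonodromic dynamics on the fibers. The spectral curve is located by combining invariance under a shift with a bound on the degree, as in the work of Etingof and Varchenko (\cite{EV}, Sections 3 and 6). For $g=1$, genus one fibrations at special parameters also appear in Sakai's geometric theory \cite{Sa1}. The interpretation of isomonodromy transformations as twists by line bundles is due to Rains, whose noncommutative surfaces become finite over their centers in finite characteristic (\cite{R}). Finally, the $p$-curvature of the isomonodromy foliation of a smooth projective family is studied by Lam and Litt \cite{LL}.

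The paper is arranged as follows.

Section 2 introduces linear systems, their local data and their isomonodromy transformations.

In Section 3 we describe the spectral curves and prove the main theorem.

In Section 4 we apply it to orbits over finite fields.

Section 5 deals with the continuous flows.

\section{Preliminaries}

The ground field $\kk$ is algebraically closed, except where we say otherwise. Let $X=\mathbb P^1$ with coordinate $z$. We fix integers $N\ge 2$, $n\ge 1$ and set
$$
g:=\tfrac12(N-1)(nN-2)=\sum_{m=1}^{N-1}(mn-1).
$$

\subsection{Linear systems} We treat the differential, additive and multiplicative cases together.

\begin{itemize}
\item[(D)] ${\rm char}(\kk)=p>0$, $r:=p$, $u:=z^p$. We fix distinct points $a_i\in\kk$ and integers $m_i\ge1$ with $\sum_i m_i=n+2$.
\item[(A)] ${\rm char}(\kk)=p>0$, $\sigma(z):=z+1$, $r:=p$, $u:=z^p-z$.
\item[(M)] $\sigma(z):=qz$, where $q\in\kk^\times$ has finite order $r\ge2$, and $u:=z^r$. Here the characteristic may be zero.
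\end{itemize}
The function $u$ defines a map $\pi:X\to Y:=\mathbb P^1$ of degree $r$.

\begin{definition} A {\bf system} is a vector bundle $E$ of rank $N$ on $X$ with a $\kk$-linear operator $\nabla$ on its space $V$ of rational sections, subject to the following conditions.

In case (D), $v\mapsto\nabla v\otimes dz$ is a connection on $E$ with poles of order $\le m_i$ at $a_i$ and no other poles.

In cases (A), (M), $\nabla(fv)=(f\circ\sigma^{-1})\nabla v$ for $f\in\kk(z)$, and the stalks of $E$ satisfy $\nabla E_{\sigma^{-1}a}\subset E_a$ for $a\ne\infty$ and $\nabla E_\infty\subset z^nE_\infty$.

The system is {\bf irreducible} if $V$ has no proper nonzero $\nabla$-stable $\kk(z)$-subspace.
\end{definition}

If $E$ is trivial, then in case (D) we have $\nabla=\partial_z-A(z)$, where $A$ is a rational matrix which is $O(z^{-2})$ at infinity. In the other cases $(\nabla y)(z)=A(z)y(\sigma^{-1}z)$, where $A$ is a matrix polynomial of degree $\le n$.

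\subsection{Local data} The {\bf special points} of $X$ are the poles $a_i$ in case (D), and the fixed points of $\sigma$ in cases (A), (M). Let $z_a$ be the local coordinate $z-a$ or $1/z$ at a special point $a$.

A {\bf branch} at $a$ is a module $\kk[[\zeta]]e$, where $\zeta=z_a$, with an operator $\nabla$ on $\kk((\zeta))e$ obeying the same Leibniz or semilinearity rule as above. In case (D) we also allow {\bf ramified} branches, for which $\zeta^N=z_a$. Write $\nabla e=-\lambda e$ in case (D) and $\nabla e=\lambda e$ otherwise. We require $\lambda$ to have the following form, and call the displayed coefficients the {\bf type} of the branch.

\begin{itemize}
\item[(D)] $\lambda\,dz=\big(\sum_{l=2}^{\nu}t_l\zeta^{-l}+\theta\zeta^{-1}+O(1)\big)d\zeta$. For an unramified branch at $a_i$ we have $\nu=m_i$. For a ramified one we have $m_i\ge2$, $\nu=N(m_i-1)$ and $t_\nu\ne0$.
\item[(A)] $\lambda=\rho z^n(1+\theta z^{-1}+O(z^{-2}))$, where $\rho\ne0$.
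\item[(M)] $\lambda=\theta+O(z)$ at $0$, and $\lambda=\theta z^n(1+O(z^{-1}))$ at $\infty$, where $\theta\ne0$.
\end{itemize}
The type does not depend on the generator $e$. The number $\theta$ is called the {\bf exponent}.

\begin{definition} {\bf Local data} consist of either $N$ unramified types or one ramified type at each special point and, in cases (A), (M), of $nN$ nonspecial points $a_1,\dots,a_{nN}$, called {\bf zeros}. A system has these data if its completion at each special point is a direct sum of branches of the given types and, in cases (A), (M), the module $E_a/\nabla E_{\sigma^{-1}a}$ has length $1$ at the zeros and vanishes at the other nonspecial points.
\end{definition}

We always assume that the data are {\bf nonresonant}. This means that the zeros have distinct images in $Y$, and that the $N$ unramified types at a special point have distinct values of the following quantity: $t_{m_i}$ in case (D) with $m_i\ge2$; $\theta^p-\theta$ in case (D) with $m_i=1$; $\rho$ in case (A); $\theta^r$ in case (M). In case (D) we also assume that $p>N$ and that $p>\nu$ for all branches.

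\begin{lemma}\label{formal} Let $E$ be trivial.

(i) In case (D), the system has the given data at $a_i$ if and only if the principal part of $A$ at $a_i$ lies in a certain orbit of $GL_N(\kk[z_{a_i}]/z_{a_i}^{m_i})$ acting by conjugation. The leading coefficient is regular semisimple or regular nilpotent. Hence the stabilizer is smooth and the orbit has dimension $m_i(N^2-N)$.

(ii) In case (A), the system has the given data at $\infty$ if and only if the eigenvalues of $z^{-n}A$ are $\rho_j(1+\theta_j/z)+O(z^{-2})$. In case (M), it has the given data at $0$, respectively $\infty$, if and only if the exponents are the eigenvalues of the coefficient of $z^0$, respectively $z^n$, in $A$.
\end{lemma}

\begin{proof} A regular gauge transformation acts on the indicated jet of $A$ by conjugation. In the unramified case this proves necessity. For sufficiency, one removes the off-diagonal terms of $A$ order by order, as in characteristic zero, and leaves the diagonal terms alone. This requires only division by the numbers $t_{m_i,j}-t_{m_i,j'}$, $\theta_j-\theta_{j'}+l$, $\rho_j-\rho_{j'}$ or $\theta_j-q^l\theta_{j'}$, according to the case, where $j\ne j'$ and $l\in\mathbb Z$. These are nonzero by nonresonance.

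Now consider a ramified pole at $z=0$ of order $m$. The leading coefficient of $A$ is regular nilpotent. Adding a regular form to $\lambda\,dz$ changes $z^mA$ modulo $z^m$ by $z^{m-1}$ times a strictly triangular matrix. Such a matrix is a commutator with the leading coefficient, so the orbit is unchanged. This proves necessity.

For sufficiency, we may assume that $\nabla=d/dz-\lambda-R$ on $\kk((\zeta))$, where $R$ is $\kk[[z]]$-linear and preserves $\kk[[\zeta]]$. Write $R=\sum_{\omega^N=1}f_\omega(\zeta)[\omega]$, where $[\omega]$ is the substitution $\zeta\mapsto\omega\zeta$. Then ${\rm ord}_\zeta f_\omega\ge1-N$. For $\omega\ne1$ the commutator with $\lambda$ multiplies $f[\omega]$ by a series of order exactly $1-Nm$, while $d/dz$ lowers orders by at most $N<Nm-1$. So the terms with $\omega\ne1$ can be removed successively by gauge transformations $1+f[\omega]$ with ${\rm ord}_\zeta f\ge N(m-1)$. In the limit $\lambda$ is changed by a series of order $\ge1-N$, which does not affect the type.
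\end{proof}

Let $\cM$ be the set of isomorphism classes of irreducible systems of degree $0$ with the given local data; we assume that it is nonempty. This is the {\bf phase space}. Let $Z$ be the variety of matrices $A$ which define irreducible systems with these data. Then $Z/PGL_N$ is the part of $\cM$ where the bundle is trivial, on which the isomonodromy equations are usually written.

\subsection{Isomonodromy transformations} Let $P$ be a branch or a zero. The {\bf elementary transformation} $T_P$ keeps $(V,\nabla)$ and replaces $E$ by a subsheaf of colength $1$, as follows.

If $P$ is a branch, we replace $\kk[[\zeta]]e$ by $\zeta\kk[[\zeta]]e$.\footnote{The decomposition into branches is unique, since by Lemma \ref{rankone} below it is the spectral decomposition of the $p$-curvature.} This changes only its exponent, which becomes $\theta-1$ in case (D), $\theta+1$ in case (A), and $q^{-1}\theta$ at $0$ or $q\theta$ at $\infty$ in case (M).

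If $P$ is a zero $a$, we replace $E_a$ by $\nabla E_{\sigma^{-1}a}$. This moves the zero to $\sigma a$.

These operations are invertible, commute with each other and preserve nonresonance. For a formal sum $\delta=\sum_Pd_PP$ with $d_P\in\mathbb Z$, $\sum_Pd_P=0$, set
$$
T_\delta:=\prod_PT_P^{d_P}.
$$
This is a bijection from $\cM$ to the phase space with shifted data, called a {\bf discrete isomonodromic flow}. If both $E$ and $T_\delta E$ are trivial, then it is a rational gauge transformation of $A$. In this way one obtains the Schlesinger transformations of \cite{JM} and the transformations of \cite{Bor,JS,Sa2}; see \cite{AB} for their description by modifications of bundles.

\subsection{$p$-curvature}\label{azumaya} In all three cases the operator $C:=\nabla^r$ is $\kk(z)$-linear and commutes with $\nabla$. We call it the {\bf $p$-curvature}. For a difference system on the trivial bundle,
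$$
C=A(z)A(\sigma^{-1}z)\cdots A(\sigma^{1-r}z).
$$

Let $\mathcal A$ be the skew polynomial ring $\kk(z)[\nabla]$, with $\nabla$ inverted in cases (A), (M), and let $w:=\nabla^r\in\mathcal A$. Then $\mathcal A$ is an Azumaya algebra of rank $r^2$ over $\kk(u)[w]$, respectively $\kk(u)[w^{\pm1}]$. In case (D) the Weyl algebra $\kk[z][\nabla]$ is already Azumaya over $\kk[u,w]$ (see \cite{BMR} and \cite{PS}, Chapter 5).

An Azumaya algebra splits over the function field of a curve over $\kk$ (Tsen's theorem), and over a complete local ring with residue field $\kk$. If it has rank $r^2$ over a semilocal ring $R$, then a module $S$ over it which is free of rank $r$ over $R$ is called a {\bf splitting module}. Such a module is unique up to isomorphism, and $F\mapsto F\otimes_RS$ is an equivalence from $R$-modules to modules over the algebra.

\subsection{Compactified Jacobians}\label{jac} Let $\Sigma$ be an integral projective curve of arithmetic genus $g$ on a smooth surface. The torsion-free sheaves $M$ of rank $1$ on $\Sigma$ with $\deg M:=\chi(M)-\chi(\cO_\Sigma)=0$ are parametrized by a projective variety $\overline J(\Sigma)$, which carries a universal sheaf. It is irreducible of dimension $g$, and contains the group $J(\Sigma)$ of line bundles of degree $0$ as a dense open subset (\cite{AIK,AK}).

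\section{Spectral curves and algebraic integrability}

\subsection{The $p$-curvature of a branch} Set $\eta:=\zeta^p$ in case (D), and let $\eta$ be the local coordinate $u$ or $1/u$ on $Y$ otherwise. Thus $\kk[[\zeta]]$ is free of rank $r$ over $\kk[[\eta]]$.

\begin{lemma}\label{rankone} The $p$-curvature acts on a branch by a series $c\in\kk((\eta))$ of the form
\begin{equation}\label{jets}
\begin{array}{ll}
{\rm (D)}& c\,du=-\big(\sum_{l=2}^\nu t_l^p\eta^{-l}+(\theta^p-\theta)\eta^{-1}+O(1)\big)d\eta;\\[3pt]
{\rm (A)}& c=\rho^pu^n\big(1+(\theta^p-\theta)u^{-1}+O(u^{-2})\big);\\[3pt]
{\rm (M)}& c=\theta^r+O(u)\ \text{at }0,\quad c=(-1)^{n(r-1)}\theta^ru^n(1+O(u^{-1}))\ \text{at }\infty.
\end{array}
\end{equation}
Conversely, for a given type, every series of this form is the $p$-curvature of a branch of this type, which is unique up to isomorphism.
\end{lemma}

\begin{proof} In case (D), write $\lambda\,dz=\mu\,d\zeta$, $\mu=\sum_j\mu_j\zeta^j$. By Jacobson's formula,
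$$
c\,du=-(\mu^p+\partial_\zeta^{p-1}\mu)\,d\eta=-\sum_j(\mu_j^p-\mu_{pj+p-1})\eta^j\,d\eta .
$$
This gives \eqref{jets}. The coefficients with $j\ge0$ can be made arbitrary by solving recursively for $\mu_{pj+p-1}$. If two branches of the same type have the same $c$, then by Cartier's theorem their forms $\lambda\,dz$ differ by $df/f$ for some $f\in\kk((\zeta))^\times$. Since the exponents agree, $p$ divides ${\rm ord}_\zeta f$. Multiplying $f$ by a power of $\eta$, we make it a unit, and then it defines an isomorphism.

In cases (A), (M), $c$ is the norm of $\lambda$ in the cyclic extension $\kk((\zeta))/\kk((\eta))$. This gives \eqref{jets} in case (M). In case (A), the norm of $z$ is $u$, and the norm of $1+x/z$, $x\in\kk$, is $1+(x^p-x)/u$. Since $1+\theta/z+\cdots$ is a limit of finite products $\prod_j(1+x_j/z)$ with $\sum_jx_j=\theta$, we get \eqref{jets} again.

The norm is surjective, as the residue field is algebraically closed (\cite{Se}, Chapter V). So a given $c$ comes from some branch. By \eqref{jets}, its type differs from the desired one at most by a shift of the exponent, which is corrected by replacing $e$ with $\zeta^je$. Finally, if $\lambda_1,\lambda_2$ have the same norm, then $\lambda_1/\lambda_2=(f\circ\sigma^{-1})/f$ by Hilbert's Theorem 90. If the exponents agree, then $r$ divides ${\rm ord}_\zeta f$, and we conclude as before.
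\end{proof}

\subsection{The spectral curve} Define a divisor $D$ and a line bundle $\cL$ of degree $n$ on $Y$ as follows. In case (D), let $D:=\sum_im_i\pi(a_i)$ and $\cL:=\cO_Y(D-2\infty)$. In cases (A) and (M), let $D:=2\infty$ and $D:=0+\infty$ respectively, and $\cL:=\cO_Y(n\infty)$. For a system with the given local data, write
$$
\Pi(w):=\det(w-C)=w^N+b_1w^{N-1}+\dots+b_N.
$$

\begin{proposition}\label{curve} (i) We have $b_m\in H^0(Y,\cL^m)$. Thus $\Pi=0$ defines a curve $\Sigma$ of arithmetic genus $g$ in the total space of $\cL$, called the {\bf spectral curve}.

(ii) The restrictions $b_m|_D$, and in cases (A), (M) also the section $b_N$, depend only on the local data. The set $\cB$ of all collections $(b_m)$ with these values is an affine space of dimension $g$.

(iii) Every curve in $\cB$ is smooth over $D$, and its formal branches there are $w=c$, with one series $c$ of the form \eqref{jets} for each prescribed type. For each zero $a_i$, it is smooth at $(u,w)=(\pi(a_i),0)$, with local parameter $w$.
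\end{proposition}

\begin{proof} Since $C$ commutes with $\nabla$, the functions $b_m$ are killed by $\partial_z$ in case (D) and are $\sigma$-invariant otherwise. Hence they are rational functions of $u$. They are regular at the finite nonspecial points, and their poles at the special points are bounded by Lemma \ref{rankone}. In case (D) the connection is regular at $\infty$, so $C\,du$ is regular there. Thus $b_m\in H^0(Y,\cL^m)$. The direct image of $\cO_\Sigma$ is $\bigoplus_{m=0}^{N-1}\cL^{-m}$, so $h^0(\cO_\Sigma)=1$ and $h^1(\cO_\Sigma)=g$. This proves (i).

Consider a special point, and trivialize $\cL$ near it. If the point is unramified, then by nonresonance the $N$ roots of $\Pi$ have distinct values at it. By Hensel's lemma, prescribing $\Pi|_D$ is then the same as prescribing the jets \eqref{jets} of the roots, and the curve is \'etale over $Y$ at this point.

If it is a ramified pole of order $m$, then the root $x=\eta^{Nm}c$ is a uniformizer of $\kk[[\eta]]$, and \eqref{jets} prescribes it modulo $\eta^{N(m-1)+1}$. The derivative of its minimal polynomial over $\kk[[\eta^N]]$ has order $N-1$ at $x$. Since $Nm>2(N-1)$, Newton's lemma shows that a monic polynomial of degree $N$ over $\kk[[\eta^N]]$ has a root congruent to $x$ modulo $\eta^{N(m-1)+1}$ exactly when it is congruent to this minimal polynomial modulo $\eta^{Nm}$. So again $\Pi|_D$ is equivalent to the jet. The polynomial is Eisenstein, so the curve is smooth.

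At a zero $a_i$, the submodule $CE_{a_i}\subset E_{a_i}$ has colength $1$. Hence $b_N$ is the polynomial of degree $nN$ with the $nN$ simple roots $\pi(a_i)$ and prescribed leading coefficient. Simplicity of these roots gives the last assertion of (iii).

Finally, the space of translations of $\cB$ is $\bigoplus_mH^0(Y,\cL^m(-D))$, where $m\le N$ in case (D) and $m\le N-1$ otherwise. In both cases its dimension is $\sum_{m=1}^{N-1}(mn-1)=g$.
\end{proof}

By (iii), each branch or zero $P$ defines a smooth point of every curve $\Sigma\in\cB$, which we also denote by $P$. So the formal sum $\delta$ which labels a flow becomes a Cartier divisor of degree $0$ on $\Sigma$.

\subsection{The main theorem} Let $h:\cM\to\cB$ send a system to its spectral curve. By the Cayley-Hamilton theorem, $\pi_*E$ is an $\cO_\Sigma$-module on which $w$ acts by $C$, and this action commutes with $\nabla$ and $\cO_X$. So we may tensor $E$ over $\cO_\Sigma$ with a sheaf $M$ on $\Sigma$; we denote the result by $M\otimes E$. Let $\mathcal Hom_\nabla(E,E')\subset\pi_*\mathcal Hom(E,E')$ be the subsheaf of maps commuting with $\nabla$. It is the kernel of an $\cO_Y$-linear map, so it is coherent and its formation commutes with completion.

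\begin{theorem}\label{main} (i) A system with the given local data is irreducible if and only if its spectral curve is integral.

(ii) For every integral curve $\Sigma\in\cB$ there is a system $E_0\in h^{-1}(\Sigma)$, locally free of rank $r$ over $\cO_\Sigma$, such that $M\mapsto M\otimes E_0$ is a bijection
$$
\overline J(\Sigma)\to h^{-1}(\Sigma).
$$
Moreover, $\mathcal End_\nabla(M\otimes E_0)=\mathcal End(M)$.

(iii) Every flow $T_\delta$ preserves the spectral curve, and
$$
T_\delta^rE=\cO_\Sigma(-\delta)\otimes E .
$$
Thus $T_\delta^r$ acts on each level set of $h$ as the translation by $-\delta\in J(\Sigma)$.
\end{theorem}

\begin{proof} (i) A $\nabla$-stable subspace of $V$ gives a factor of $\Pi$ with coefficients in $\kk(u)$. So if $\Sigma$ is integral, the system is irreducible. Conversely, let $V$ be a simple $\mathcal A$-module. Then the center of $\mathcal A$ acts on it through a field $K=\kk(u)[w]/(\Pi_1)$, where $\Pi_1$ divides $\Pi$. By Tsen's theorem $\mathcal A$ splits over $K$, so $\dim_KV=r$. Since $\dim_{\kk(u)}V=rN$, we get $\deg\Pi_1=N$, so $\Pi$ is irreducible.

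(ii) For $y\in Y$ let $\widehat\cO_y$ be the completed local ring, $K_y$ its fraction field, $R_y:=\cO_\Sigma\otimes\widehat\cO_y$, and $\widehat E_y:=\pi_*E\otimes\widehat\cO_y$. We first construct a formal system $S_y$ at $y$, free of rank $r$ over $R_y$, with the following property.

\smallskip
$(*)$ The functor $F\mapsto F\otimes_{R_y}S_y$ is an equivalence from torsion-free $R_y$-modules of rank $1$ to formal systems at $y$ with the given data and characteristic polynomial $\Pi$.
\smallskip

If $y$ lies under a special point, then by Proposition \ref{curve}(iii), $R_y$ is a product of rings $\kk[[\eta]]$. By Lemma \ref{rankone} there is exactly one formal system as in $(*)$, which we take for $S_y$. Since $S_y\otimes K_y$ is a splitting module and $R_y$ is integrally closed, ${\rm End}\,S_y=R_y$. As every $F$ is free, $(*)$ follows.

For the other points $y$ in case (D), let $S_y$ be the splitting module of the Weyl algebra over $R_y$, using the coordinate $1/z$ if $y=\infty$. Then $(*)$ is the equivalence of Subsection \ref{azumaya}.

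For the other points $y$ in cases (A), (M), choose $a\in\pi^{-1}(y)$, taking the zero if this fiber contains one. Then
\begin{equation}\label{cyclic}
\widehat E_y=F\oplus\nabla F\oplus\dots\oplus\nabla^{r-1}F,
\end{equation}
where $F$ is the completion of $E_a$, and $\nabla^r$ acts on $F$ by $C$. Thus a formal system is the same as the $R_y$-module $F$. The length of $F/CF$ is the order of $b_N$ at $y$, so it automatically has the required value. We let $S_y$ correspond to $F=R_y$.

Now we construct $E_0$. By Tsen's theorem, $\mathcal A$ has a splitting module $V$ over the function field of $\Sigma$. It has dimension $N$ over $\kk(z)$, and the characteristic polynomial of its $p$-curvature is $\Pi$. Choose any vector bundle on $X$ with generic fiber $V$. For all but finitely many $y$, its completion is a formal system as in $(*)$ and $R_y$ is regular, so this completion is isomorphic to $S_y$. For each of the remaining $y$, the splitting modules $V\otimes K_y$ and $S_y\otimes K_y$ are isomorphic, so we may replace the lattice at $y$ by a copy of $S_y$. We obtain a system $E_0$ with the given data, all of whose completions are isomorphic to $S_y$.

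By $(*)$, the functors $M\mapsto M\otimes E_0$ and $E\mapsto\mathcal Hom_\nabla(E_0,E)$ are mutually inverse equivalences between torsion-free sheaves of rank $1$ on $\Sigma$ and systems of arbitrary degree with the given data and spectral curve $\Sigma$. They also preserve sheaves of endomorphisms. Computing Euler characteristics, we get
$$
\deg(M\otimes E_0)=\deg E_0+r\deg M.
$$
So it remains to show that $d:=\deg E_0$ is divisible by $r$, since then a twist of $E_0$ by a line bundle on $\Sigma$ has degree $0$.

Take any $E\in\cM$ and consider $\det E_0\otimes(\det E)^{-1}\cong\cO_X(d\infty)$ with its induced operator $\nabla$. In case (D) this is a connection without poles, so $p$ divides $d$. In the other cases the function $\mu:=\nabla1$ has no zeros or poles on $\mathbb A^1$, hence is constant. The generator $z^d$ at infinity is multiplied by $\mu(1-1/z)^d$ in case (A), and by $\mu q^{-d}$ in case (M). Since $E_0$ and $E$ have the same types, the first expression is $1+O(z^{-2})$, so $p$ divides $d$. In case (M) the types at $0$ give $\mu=1$, and those at $\infty$ give $q^d=1$.

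(iii) The first assertion holds because $T_\delta$ does not change $(V,\nabla)$. For the second one it suffices to show that $T_P^rE=\mathfrak m_PE$, where $\mathfrak m_P=\cO_\Sigma(-P)$ is the ideal of the smooth point $P$.

If $P$ is a branch, then $T_P^r$ multiplies it by $\zeta^r$, which up to a unit is the local parameter $\eta$ of $\Sigma$ at $P$. If $P$ is a zero, then the $r$ successive applications of $T_P$ replace the summands $F,\nabla F,\dots,\nabla^{r-1}F$ of \eqref{cyclic}, one after another, by their images under $C$. So $T_P^r$ replaces $\widehat E_y$ by $w\widehat E_y$, and $wR_y$ is the ideal of $P$ by Proposition \ref{curve}(iii).
\end{proof}

\begin{remark} If $g\ge1$, then a general curve in $\cB$ is smooth, provided that the characteristic is zero or exceeds a bound depending only on $N$ and $n$. Indeed, by Proposition \ref{curve}(iii) the curves are smooth at the base points of the family, so in characteristic zero this is Bertini's theorem. The assertion is constructible in $D$ and the prescribed values of the $b_m$, so it persists in large characteristic. The general level set is then an abelian variety. For $N=n=2$ it is a curve of genus one.
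\end{remark}

\subsection{Independence of the integrals} The coordinates of $h:Z\to\cB$ are polynomials in the coefficients of $A$. Let $Z^\circ\subset Z$ be the set of matrices for which the sheaf $M$ of Theorem \ref{main} is invertible.

\begin{proposition}\label{indep} The set $Z^\circ$ is dense in $Z$. Every irreducible component of $Z$ has dimension $2g+N^2-1$ and dominates $\cB$. In other words, $Z/PGL_N$ has dimension $2g$, and the $g$ integrals are algebraically independent on it.
\end{proposition}

\begin{proof} Let $\Sigma\in h(Z)$. Tensoring the universal sheaf with $E_0$, we get a family of systems parametrized by $\overline J(\Sigma)$. The locus where the bundle is trivial is open, and is covered by finitely many open sets $U$ over which the family can be trivialized. This gives morphisms $U\to Z$, and the conjugates of their images cover the fiber of $Z$ over $\Sigma$. Since $J(\Sigma)$ is dense in $\overline J(\Sigma)$, the set $Z^\circ$ is dense in this fiber. We also see that the fiber has dimension $\le g+N^2-1$.

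On the other hand, irreducibility is an open condition by Theorem \ref{main}(i). So in case (D), $Z$ is open in the subvariety of an orbit of dimension $(n+2)(N^2-N)$ given by the equation $\sum_i\Res_{a_i}A=0$. As the trace of the left hand side is constant on the orbit, this amounts to $N^2-1$ equations. In cases (A), (M), $Z$ is open in a subvariety of a space of dimension $(n+1)N^2$. This subvariety is given by the $2N$ equations of Lemma \ref{formal}(ii) and by $nN-1$ equations fixing the remaining coefficients of $\det A$. In all cases every component has dimension at least
$$
(n+1)N^2-nN-2N+1=2g+N^2-1.
$$
Since $\dim\cB=g$, the proposition follows.
\end{proof}

\section{Orbits over finite fields}

In this section $\kk$ is a finite field with $Q$ elements, which contains the local data (and $q$, in case (M)). Let $E$ be a system over $\kk$ which is irreducible and has these data over $\overline\kk$. Then its spectral curve $\Sigma$, the points $P\in\Sigma$ and the systems $T_\delta E$ are defined over $\kk$. Set
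$$
\Sigma_E:={\rm Spec}_Y\,\mathcal End_\nabla(E).
$$
By Theorem \ref{main}(ii), this is a partial normalization of $\Sigma$. In particular, $\Sigma_E=\Sigma$ if $\Sigma$ is smooth. The {\bf length of the orbit} of $E$ under $T_\delta$ is the least $\ell\ge1$ such that $T_\delta^\ell E\cong E$.

\begin{theorem}\label{orbits} Let $k$ be the order of $\delta=\sum_Pd_PP$ in $\Pic(\Sigma_E)$. Then the length $\ell$ of the orbit of $E$ divides $rk$, and equals $rk$ if $r$ and the integers $d_P$ have no common factor. Moreover, $k$ divides $|J(\Sigma)(\kk)|$, and
$$
(\sqrt Q-1)^{2g}\le|J(\Sigma)(\kk)|\le(\sqrt Q+1)^{2g}.
$$
In particular, $\ell\le r(\sqrt Q+1)^{2g}$.
\end{theorem}

\begin{proof} For a line bundle $M$ on $\Sigma$, the sheaf $\mathcal Hom_\nabla(E,M\otimes E)$ is the pullback of $M$ to $\Sigma_E$, and the isomorphisms $E\to M\otimes E$ are its nowhere vanishing sections. So by Theorem \ref{main}(iii), $T_\delta^{rj}E\cong E$ if and only if $k$ divides $j$. If $T_\delta^\ell E\cong E$, then by nonresonance each exponent and each zero returns to its original value, so $r$ divides $\ell d_P$ for all $P$. This proves the first assertion.

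Next, $k$ divides the order of $\delta$ in $J(\Sigma)(\kk)$. The group $J(\Sigma)$ is smooth and connected of dimension $g$. It is an extension of an abelian variety of dimension $g_1$ by the product of a torus of dimension $g_2$ and a unipotent group of dimension $g_3$. By Lang's theorem, its number of points is the product of those of the three factors. The first of these lies between $(\sqrt Q\mp1)^{2g_1}$ by Weil's theorem, the second lies between $(Q\mp1)^{g_2}$, and the third is $Q^{g_3}$. Since $(\sqrt Q-1)^2\le Q-1$ and $Q+1\le(\sqrt Q+1)^2$, we get the required inequalities.
\end{proof}

\begin{example} Take $N=2$ in case (M), and let $\theta_1,\theta_2$ be the exponents at $0$ and $\kappa_1,\kappa_2$ those at $\infty$. The spectral curve is
$$
w^2-\tau(u)w+(\kappa_1\kappa_2)^r\prod_{i=1}^{2n}(u-a_i^r)=0,\qquad \tau(z^r)=\Tr\big(A(z)A(z/q)\cdots A(z/q^{r-1})\big).
$$
It has arithmetic genus $n-1$. The polynomial $\tau$ has degree $\le n$, and its coefficients of $u,\dots,u^{n-1}$ are the integrals. The $q$-Garnier flow of \cite{Sa2}, which for $n=2$ is the sixth $q$-Painlev\'e equation of \cite{JS}, multiplies $a_1,a_2,\theta_1,\theta_2$ by $q$. So if the curve is smooth, the length of the orbit is $r$ times the order of the divisor
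$$
(a_1^r,0)+(a_2^r,0)-(0,\theta_1^r)-(0,\theta_2^r)
$$
in its Jacobian.
\end{example}

\begin{remark} For generic exponents the irreducibility assumption is automatic. For instance, in case (D) with unramified poles, a subsystem of rank $N'$ selects $N'$ exponents at each pole, and by the residue theorem the sum of all the selected exponents lies in $\mathbb F_p$. If no such sum with $0<N'<N$ lies in $\mathbb F_p$, then Theorem \ref{orbits} applies to every system with the given data.
\end{remark}

\section{The Jimbo-Miwa-Ueno equations}

From now on we are in case (D), and $\kk$ is again algebraically closed. We write $z_i:=z-a_i$.

\subsection{Liouville integrability} Let $\g:=\bigoplus_i\mathfrak{gl}_N(\kk((z_i)))$, with the invariant form
$$
(x,y):=\sum_i\Res_{a_i}\Tr(x_iy_i)\,dz.
$$
We have $\g=\g_+\oplus\g_-$, where $\g_+$ consists of power series, and $\g_-$ of rational matrices which have poles only at the $a_i$ and vanish at $\infty$. We write $x=x_++x_-$ accordingly. Both summands are isotropic, and the form identifies $\g_-$ with the continuous dual of $\g_+$. This gives the Poisson bracket
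$$
\{H_1,H_2\}(A)=(A,[dH_1,dH_2]).
$$
By Lemma \ref{formal}, the matrices $A\in\g_-$ with the given data at the poles form a coadjoint orbit $\mathbb O$. The space $Z/PGL_N$ is the irreducible part of its Hamiltonian reduction with respect to the moment map $\sum_i\Res_{a_i}A$. This is the usual symplectic structure of the JMU equations (\cite{Boa}).

\begin{theorem}\label{liouville} (i) The coefficients of the functions $b_1,\dots,b_N$ Poisson commute.

(ii) The variety $Z$ is smooth, and the differential of $h:Z\to\cB$ has rank $g$ at every point of the dense set $Z^\circ$.
\end{theorem}

\begin{proof} For polynomials $\phi_i\in\kk(u)[w]$ of degree $\le N$ in $w$, set
$$
H_\phi(A):=\sum_i\Res_{u=a_i^p}\Tr\phi_i(u,C)\,du .
$$
Since $p>N$, Newton's identities show that these functions generate the same algebra as the coefficients of the partial fraction expansions of the $b_m$.

Let us compute $dH_\phi$. A variation $\dot A$ of $A$ produces the variation
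$$
\dot C=-\sum_{j=0}^{p-1}\nabla^j\dot A\,\nabla^{p-1-j}=-({\rm ad}\nabla)^{p-1}\dot A .
$$
Let $\xi\in\g$ have components $\xi_i:=(\partial_w\phi_i)(u,C)$, so that $[\nabla,\xi]=0$. Since $\Tr[\nabla,x]=\partial_z\Tr x$, we get $\Tr(\xi_i\dot C)=-\partial_z^{p-1}\Tr(\xi_i\dot A)$. Also $-\partial_z^{p-1}z_i^{-1}=(u-a_i^p)^{-1}$, and no other power of $z_i$ contributes to the residue in $u$. Hence
\begin{equation}\label{gradient}
dH_\phi(\dot A)=(\xi,\dot A)=(\xi_+,\dot A).
\end{equation}

(i) We now apply the Adler-Kostant-Symes argument (see \cite{RS}). The form $\Omega(x,y):=([\nabla,x],y)$ on $\g$ is skew-symmetric, and its kernel contains all elements commuting with $\nabla$. So if $\xi,\xi'$ correspond to $\phi,\phi'$, then
$$
\{H_\phi,H_{\phi'}\}=(A,[\xi_+,\xi'_+])=-\Omega(\xi_+,\xi'_+)=-\Omega(\xi_-,\xi'_-).
$$
This vanishes, because $[\nabla,\g_-]\subset\g_-$ and $\g_-$ is isotropic.

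(ii) If $A\in Z$, then the only constant matrices commuting with $A$ are scalars. So the differential of the moment map on $T_A\mathbb O=[\g_+,A]_-$ has image $\mathfrak{sl}_N$. Hence $Z$ is smooth, and $T_AZ$ is the kernel of this differential.

Let $A\in Z^\circ$. The element $\xi$ is a collection of rational functions on $\Sigma$, one for each pole. Their principal parts over the respective poles define a class $[\xi]\in H^1(\Sigma,\cO_\Sigma)$. Every class arises in this way, since $p>N$ and the complement of these points in $\Sigma$ is affine. As $h^1(\cO_\Sigma)=\dim\cB=g$, it suffices to show that if $dH_\phi$ vanishes on $T_AZ$ then $[\xi]=0$.

In this case, by \eqref{gradient}, there is a constant matrix $\gamma$ such that $(\xi_+-\gamma,[x,A])=0$ for all $x\in\g_+$. This means that $[A,\xi_+-\gamma]\in\g_+$. Therefore
$$
[\nabla,\xi_-+\gamma]=-[\nabla,\xi_+-\gamma]\in\g_-\cap\g_+=0.
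$$
But $\mathcal End_\nabla(E)=\cO_\Sigma$ by Theorem \ref{main}(ii). So $\xi_-+\gamma$ is a function on $\Sigma$ which is regular away from the poles, and $\xi_+-\gamma$ is regular over the poles. Thus $[\xi]=0$.
\end{proof}

\begin{remark}\label{linear} By \eqref{gradient}, the Hamiltonian vector field of $H_\phi$ is
\begin{equation}\label{field}
\dot A=[A,\xi_+]_-=[\nabla,\xi_-].
\end{equation}
For any $\xi$ commuting with $\nabla$, this is the first order change of $A$ caused by multiplying the lattices at the poles by $1-\varepsilon\xi$ and trivializing the new bundle by $1-\varepsilon\xi_-$. In other words, \eqref{field} is the action of the constant vector field on $J(\Sigma)$ given by $[\xi]\in H^1(\Sigma,\cO_\Sigma)={\rm Lie}\,J(\Sigma)$.
\end{remark}

\subsection{The flows and their $p$-th powers} The {\bf times} are the positions $a_i$ and the coefficients $t_l$ of all branches; the exponents stay constant. To each time $t$ we attach an operator $\beta_t$ on formal sections at the corresponding pole $a_i$. If $t=a_i$, let $\beta_t:=\nabla$. If $t$ is the coefficient $t_l$ of a branch, let $\beta_t$ be the multiplication by $\zeta^{1-l}/(1-l)$ on this branch and by zero on the others. Let $B_t\in\g_-$ be the principal part of $\beta_t$ at $a_i$; for $t=a_i$ this means the principal part of $-A$.

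The {\bf JMU equations} (\cite{JMU}; see \cite{BM} for ramified poles) are
$$
\partial_tA=[\nabla,B_t]=\partial_zB_t+[B_t,A].
$$
They define vector fields $v_t$, lifting $\partial_t$, on the total space of the family of varieties $Z$ over the space of times.

Let $\xi_t\in\g$ be equal to $\beta_t^p$ at $a_i$ and to zero at the other poles. Thus $\xi_t$ is the following formal function on the spectral curve:
\begin{equation}\label{xi}
\xi_t=w\ \text{ over }a_i,\ \text{ if }t=a_i;\qquad
\xi_t=\frac{\eta^{1-l}}{1-l}\ \text{ on the given branch, if }t=t_l.
\end{equation}

\begin{theorem}\label{flows} The coefficients of $b_1,\dots,b_N$ are first integrals of all the vector fields $v_t$, and
$$
v_t^p(A)=[\nabla,(\xi_t)_-].
$$
Thus $v_t^p$ is tangent to the level sets of $h$, and acts on them as the constant vector field $[\xi_t]$ on $J(\Sigma)$.
\end{theorem}

For example, by \eqref{field}, the $p$-th power of the flow which moves $a_i$ is the Hamiltonian vector field of $\frac12\Res_{u=a_i^p}\Tr C^2\,du$.

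The theorem follows from the case $\gamma=0$ of the next lemma, applied to the separable closure of the function field of each component of the total space.

\begin{lemma}\label{power} Let $K\supset\kk$ be a separably closed field with a $\kk$-derivation $v$, extended by $v(z)=0$. Let $A$ define a system over $K$ whose times lie in $K$, and suppose that $v$ acts on them as $\partial_t$. Assume that $v(A)=[\nabla,B_t+\gamma]$ for some $\gamma\in\mathfrak{gl}_N(K)$. Then $v(b_m)=0$ for all $m$, and
$$
v^p(A)=[\nabla,(\xi_t)_-+\gamma']
$$
for some $\gamma'\in\mathfrak{gl}_N(K)$, which vanishes if $\gamma$ does.
\end{lemma}

\begin{proof} Let $B:=B_t+\gamma$. By assumption, $v-B$ commutes with $\nabla$, hence with $C$. So $v(C)=[B,C]$, and $v(b_m)=0$. Since $v(a_j^p)=0$, the derivation $v$ also kills the coefficients of the partial fraction expansion of $b_m$.

By Jacobson's formula, $(v-B)^p=v^p-\widetilde B$, where $\widetilde B$ is a linear combination of products of the matrices $v^j(B)$. Thus $\widetilde B$ is a rational matrix with a pole only at $a_i$, and $\gamma':=\widetilde B(\infty)$ vanishes if $\gamma=0$. Since $(v-B)^p$ commutes with $\nabla$, we have $v^p(A)=[\nabla,\widetilde B]$. It remains to show that $\widetilde B-\beta_t^p$ is regular at $a_i$.

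We claim that $v-B$ commutes with $\beta_t$. For $t=a_i$ this is the assumption. Otherwise, note that by Lemma \ref{rankone} the commutative algebra $K((z_i))[C]$ is the product of the fields $K((\zeta))$ over the branches at $a_i$. The derivation ${\rm ad}(v-B)$ preserves this algebra, so it kills its idempotents. It kills $z_i$, and therefore also $\zeta$, as $p>N$. This proves the claim.

By the definition of $B_t$, the operator $v-B+\beta_t$ preserves the lattice $K[[z_i]]^N$; for $t=a_i$ we use here that $(v+\partial_z)z_i=0$. Hence so does its $p$-th power, which by the claim equals $v^p-\widetilde B+\beta_t^p$. Since $v^p(a_i)=0$, the derivation $v^p$ preserves this lattice as well. Thus $\widetilde B-\beta_t^p$ is regular at $a_i$.
\end{proof}

\subsection{Solutions of Garnier systems} Let $N=2$. Then the JMU equations on $Z/PGL_2$ are the Garnier system in $g=n-1$ variables or one of its confluent forms; for $n=2$ they are the Painlev\'e equations.

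Fix the exponents in $\kk$, let $\mathbf t$ be the collection of all times, and let $K$ be the fraction field of the ring of power series $\kk[[\mathbf t-\mathbf t^0]]$. By an {\bf irreducible solution} we mean a matrix $A$ over $K$ which defines an irreducible system over $\overline K$ with times $\mathbf t$ and the fixed exponents, and satisfies $\partial_tA=[\nabla,B_t+\gamma_t]$ for every time $t$, with some $\gamma_t\in\mathfrak{gl}_2(K)$. The matrices $\gamma_t$ account for the quotient by $PGL_2$.

\begin{corollary}\label{garnier} Let $N=2$ and $p>2n$. Then the spectral curve of every irreducible solution is rational. Up to conjugation over $\overline K$, there are only finitely many irreducible solutions, and they are algebraic over $\kk(\mathbf t)$.
\end{corollary}

\begin{proof} Let $E$ be the system over $\overline K$ defined by a solution. Since $\partial_t^p=0$ on the separable closure of $K$, Lemma \ref{power} shows that $(\xi_t)_-+\gamma'_t$ commutes with $\nabla$ for some constant matrix $\gamma'_t$. So it is a rational function on $\Sigma_E={\rm Spec}_Y\,\mathcal End_\nabla(E)$ with the same principal parts as $\xi_t$. Hence all the classes $[\xi_t]$ lie in the kernel of the surjection $H^1(\Sigma,\cO)\to H^1(\Sigma_E,\cO)$.

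Let us show that these classes span $H^1(\Sigma,\cO)$. The dual space consists of the forms
$$
\omega=\frac{G(u)\,du}{2w+b_1},\qquad G\in H^0(Y,\cO_Y(D-4\infty)).
$$
Suppose that $\omega$ is orthogonal to all $\xi_t$. Taking $t=t_l$, $2\le l\le\nu$, in \eqref{xi}, we see that $\omega$ vanishes to order $\ge\nu-1$ on each branch. For both kinds of branches this implies that $G$ has at most a simple pole at $a_i^p$. The trace of $w/(2w+b_1)$ is $1$, so taking $t=a_i$ we get $\Res_{a_i^p}G\,du=0$. Thus $G$ has no poles, so $G=0$.

It follows that $H^1(\Sigma_E,\cO)=0$, so $\Sigma_E\cong\mathbb P^1$ and $\Sigma$ is rational. The sheaf $M$ corresponding to $E$ is then the direct image of a line bundle on the normalization of $\Sigma$, so it is determined by its degree. By Theorem \ref{main}(ii), $E$ is therefore determined by $\Sigma$, and is defined over any algebraically closed field over which $\Sigma$ and the local data are defined.

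Let $K_0$ be the algebraic closure of $\kk(\mathbf t)$. It remains to show that every integral rational curve in $\cB$, over any algebraically closed extension of $K_0$, is defined over $K_0$. Indeed, such curves form a constructible subset of $\cB$, which is then finite.

The coefficient $b_1$ is determined by the local data. Let $f:=\prod_i(u-a_i^p)^{m_i}$, and consider the polynomial $\Delta:=f^2(b_1^2-4b_2)$ as a section of $\cO_Y(2n)$. By Proposition \ref{curve}, $\Delta$ modulo $f$ is defined over $K_0$, and $\Delta$ has at most simple zeros on $D$. Since the curve is rational, $\Delta=R^2S$, where $R$ and $S$ are sections of $\cO_Y(n-1)$ and $\cO_Y(2)$, and $R$ does not vanish on $D$.

Let $K_1$ be generated over $K_0$ by the roots and the leading coefficient of $\Delta$. If $K_1\ne K_0$, then there is a nonzero derivation $v$ of $K_1$ over $K_0$. The section $v(\Delta)$ of $\cO_Y(2n)$ is divisible by $R$ and vanishes on $D$, so it has at least $(n-1)+(n+2)>2n$ zeros. Hence $v(\Delta)=0$. The multiplicities of the roots of $\Delta$ are less than $p$, so $v$ kills these roots, as well as the leading coefficient. This is a contradiction, and so $K_1=K_0$.
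\end{proof}

\end{document}
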